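\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\down}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\downint}{{\Downarrow}}
\newcommand{\upint}{{\Uparrow}}
\newcommand{\subword}{\sqsubseteq}
\newcommand{\nD}{n_{\mathrm D}}
\newcommand{\nN}{n_{\mathrm N}}
\newcommand{\nA}{n_{\mathrm A}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\bin}{\mathit{in}}
\newcommand{\bout}{\mathit{out}}

\title{On the state complexity of interiors of regular languages\\ over small and large alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The downward and upward interiors of a language $L$ consist of the words all of whose subwords, respectively superwords, belong to $L$. We show that, over $k\geq 2$ letters, the interiors of an $n$-state NFA need $2^{2^{(1-1/k)n\pm O(\log n)}}$ states in the worst case. This answers a question of Karandikar, Niewerth and Schnoebelen. The lower bound rests on a general construction: a computation using $R$ bits of memory can be checked by a two-letter NFA with only $R+O(\log R)$ states. The same construction shows that, under the strong exponential time hypothesis, the subset construction is an optimal algorithm for the universality of two-letter NFAs.
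\end{abstract}

\section{Introduction}

The state complexity of an operation on regular languages tells how many states an automaton for the result may need, given the number of states of an automaton for the argument. The answer often depends on the alphabet. Worst cases are easiest to exhibit when each useful transformation of the states has a letter of its own, whereas the automata met in applications tend to have many states and few letters.

This article is about operations defined by the subword ordering. A word $x$ is a \emph{subword} of $y$, and $y$ is a \emph{superword} of $x$, if $x$ is what remains of $y$ after erasing some letters. The \emph{closures} $\down L$ and $\up L$ of $L\subseteq\Sigma^*$ contain the subwords and the superwords of the words of $L$. The \emph{interiors} $\downint L$ and $\upint L$ are the largest subsets of $L$ that are closed under subwords and under superwords. Thus
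\begin{equation}\label{eq-dual}
\downint L=\Sigma^*\setminus\up(\Sigma^*\setminus L)\,,
\qquad
\upint L=\Sigma^*\setminus\down(\Sigma^*\setminus L)\,.
\end{equation}
These four languages are regular for every $L$~\cite{haines}. Interiors appear whenever an adversary decides which letters are lost or inserted, for instance in games on lossy channel systems~\cite{bs13}.

On nondeterministic automata (NFAs), closures cost no extra states. The cost of determinizing them was studied by H\'eam~\cite{heam}, Gruber \textit{et al}.~\cite{ghk} and Okhotin~\cite{okhotin}. Karandikar, Niewerth and Schnoebelen~\cite{kns} continued this work and were the first to consider interiors. They showed that the interiors of an $n$-state NFA have deterministic automata (DFAs) with fewer than $\psi(n)$ states, where $\psi(n)=2^{\Theta(2^n/\sqrt n)}$ is the $n$th Dedekind number. They also proved lower bounds of about $2^{2^{n/2}}$ for $\downint L$ and $2^{2^{n/3}}$ for $\upint L$, valid for NFAs.

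These lower bounds use exponentially many letters, and it is asked in~\cite{kns} whether interiors remain doubly exponential over a fixed alphabet. The same article leaves open the fixed-alphabet cost of closures on alternating automata (AFAs), a problem that originates in~\cite{hjm}.

\medskip\noindent\emph{Our contribution.}
We determine the second exponent for every alphabet size. In Section~\ref{sec-int} we prove that the state complexity of both interiors over $k\geq2$ letters is
\[
2^{2^{(1-1/k)\,n\,\pm\, O(\log n)}},
\]
with a hidden constant that does not depend on $k$. The upper bound holds for DFAs and the lower bound for NFAs. In particular, two letters suffice for a doubly exponential blowup, and three letters exceed the earlier bounds for exponential alphabets. We also obtain the exact value $\psi(n)-2$ for downward interiors over unbounded alphabets, and matching bounds for closures on AFAs. Section~\ref{sec-ufa} shows that the second exponential disappears for unambiguous automata (UFAs). Table~\ref{tab} collects these results.

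To get the second exponent right, one cannot afford to lose a constant factor in the number of states. The classical way of checking a computation with an NFA spends at least two states per bit of memory, one for each value, and more once everything is written with two letters. Our main tool, proved in Section~\ref{sec-check}, removes this loss. A computation with $R$ bits of memory and $m$ bits of read-only input can be checked by a two-letter NFA with $R+O(\sqrt m+\log R)$ states.

Section~\ref{sec-dec} applies this tool to basic questions on two-letter NFAs. The shortest rejected word can have length $2^n/n^{O(1)}$. Under the strong exponential time hypothesis, neither universality nor closedness can be decided in time $O(2^{(1-\epsilon)n})$. Finally, comparing interiors is $\mathsf{coNEXP}$-complete.

\begin{table}[htb]
\centering
\caption{State complexity of interiors, and of closures on AFAs. The last column gives the lower bounds of~\cite{kns}, which use $2^{\Omega(n)}$ letters.}\label{tab}
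\smallskip
\renewcommand{\arraystretch}{1.35}
\small
\begin{tabular}{@{}llll@{}}
\toprule
Operation & Unbounded alphabet & $k\geq2$ letters & Previously\\
\midrule
$\downint L$ (NFA to NFA) & $=\psi(n)-2$ & $2^{2^{(1-1/k)n\pm O(\log n)}}$ & $2^{2^{\lfloor (n-3)/2\rfloor}}$\\
$\upint L$ (NFA to NFA) & $2^{2^{n-O(\log n)}}$ & $2^{2^{(1-1/k)n\pm O(\log n)}}$ & $2^{2^{\lfloor (n-4)/3\rfloor}}$\\
\midrule
$\up L$ (AFA to AFA) & $2^{n-O(\log n)}$ & $2^{(1-1/k)n\pm O(\log n)}$ & $2^{\lfloor (n-3)/2\rfloor}$\\
$\down L$ (AFA to AFA) & $2^{n-O(\log n)}$ & $2^{(1-1/k)n\pm O(\log n)}$ & $2^{\lfloor (n-4)/3\rfloor}$\\
\midrule
$\downint L,\ \upint L$ (UFA to DFA) & $\leq 2^{n(n+1)}$ & $<2k^n$ & \\
\bottomrule
\end{tabular}
\end{table}

\noindent\emph{Related work.}
Interiors of commutative languages are considered in~\cite{hoffmann}, and closures of larger language classes in~\cite{bls,mmz}. Exponentially long shortest rejected words were exhibited by Ellul \textit{et al}.~\cite{eksw}. The best two-letter bound we know of is $2^{(n-2)/3}$, which follows from Ryzhikov's work on mortal words~\cite{ryzhikov}. Fernau and Krebs~\cite{fk} ruled out time $2^{o(n)}$ for universality under the exponential time hypothesis.

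Several ingredients of our proofs are borrowed. Accepting the words that fail to encode a computation goes back to Meyer and Stockmeyer~\cite{ms}. Detecting one-directional errors by counting is the idea behind Berger codes~\cite{berger} and behind the budgets used for lossy counter machines~\cite{phs10}. Witnesses that compare two distant positions appear in~\cite{bls}, nested words like ours appear in~\cite{kks,hmt}, and our upper bound uses H\'ebrard's arch factorization~\cite{hebrard}.

\section{Basic notions and results}

\paragraph{Subwords.}
We write $x\subword y$ when $x$ is a subword of $y$, and $\varepsilon$ for the empty word. With this notation, $\downint L=\{x\mid \down x\subseteq L\}$ and $\upint L=\{x\mid \up x\subseteq L\}$. If $x=x_0\,c\,x_1\,c\cdots c\,x_t$ and the letter $c$ occurs in no $x_i$, we call $x_i$ the \emph{$c$-piece number $i$} of $x$.

\begin{lemma}\label{lem-cut}
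Suppose that $x$ and $y$ contain the same number of occurrences of $c$. Then $x\subword y$ if and only if each $c$-piece of $x$ is a subword of the $c$-piece of $y$ with the same number.
\end{lemma}
\begin{proof}
An embedding of $x$ in $y$ must send the $i$th occurrence of $c$ to the $i$th occurrence of $c$. The converse is clear.
\end{proof}

\paragraph{State complexity.}
We follow the conventions of~\cite{kns}: an NFA $A=(\Sigma,Q,\delta,I,F)$ may have several initial states, and a DFA may be incomplete. The least number of states of a DFA, an NFA and an AFA for $L$ is written $\nD(L)$, $\nN(L)$ and $\nA(L)$. The Dedekind number $\psi(n)$ counts the families of subsets of an $n$-element set that are closed under supersets. Logarithms are in base~$2$, and $[N]$ stands for $\{0,\dots,N-1\}$.

\begin{lemma}[Fooling sets, \cite{birget}]\label{lem-fool}
Let $(x_i,y_i)_{1\leq i\leq N}$ be pairs of words such that $x_iy_i\in L$ for all $i$, and such that $x_iy_j\notin L$ or $x_jy_i\notin L$ whenever $i\neq j$. Then $\nN(L)\geq N$.
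\end{lemma}

\section{Checking computations with one state per bit}\label{sec-check}

For $k\geq2$ we use the two alphabets
\[
\Sigma_k=\{a,b,c_3,\dots,c_k\}\,,\qquad \Lambda_k=\{0,1,c_3,\dots,c_k\}\,.
\]
Machines will produce words over $\Lambda_k$, and automata will read encodings of these words over $\Sigma_k$. The letters $c_j$ are only needed in Section~\ref{ssec-lower}.

\paragraph{Generators.}
A \emph{generator} is a nondeterministic Turing machine $G$ with a \emph{memory} of $R$ bits, initially zero, a read-only \emph{input} of $m$ bits, and a \emph{work tape} that initially holds $R$ and $m$ in binary. A bit of the memory or of the input is accessed by writing its address on the work tape. While it runs, $G$ \emph{emits} letters of $\Lambda_k$, where $c_j$ is designated by writing $j$ in binary on a dedicated track. It can only accept while emitting a letter. The language \emph{generated} by $G$, for a given $R$ and a given input, is the set of words emitted by its accepting runs.

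We require that $m$ and $k$ are in $R^{O(1)}$, that $G$ uses $O(\log R)$ cells of its work tape, and that it never makes more than $R^{O(1)}$ consecutive steps without emitting. Throughout this section, hidden constants depend on $G$ only.

\paragraph{Expansions.}
Let $\Delta$ be a finite alphabet whose letters, called \emph{ticks}, are either \emph{plain} or \emph{marked}. A \emph{$T$-expansion} of $x\in\Lambda_k^*$ is any word obtained from $x$ by replacing
\begin{itemize}\itemsep0pt
\item each $0$ with $T$ plain ticks,
\item each $1$ with $T-1$ plain ticks followed by a marked tick,
\item each $c_j$ with $T$ plain ticks followed by $c_j$.
\end{itemize}
A \emph{weighting} is an injection $e:\Delta\to\{1,\dots,4|\Delta|\}$. It defines an injective morphism $h_e$ into $\Sigma_k^*$ by $h_e(d)=b^{e(d)}a$ for $d\in\Delta$ and $h_e(c_j)=c_j$.

\begin{theorem}[Checking computations]\label{thm-check}
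For every generator $G$ there is an alphabet of ticks $\Delta$ such that, for every large enough $R$, there is a number $T$ with the following property. Let $K\subseteq\Lambda_k^+$ be generated by $G$ with $R$ bits of memory on some input of $m$ bits.

\noindent 1. There is a set $\widetilde K$ of $T$-expansions of words of $K$ that contains at least one expansion of each word of $K$.

\noindent 2. Furthermore, $\widetilde K$ can be chosen so that, for every weighting $e$ and every alphabet $\Sigma\supseteq\Sigma_k$,
\[
\nN\bigl(\Sigma^*\setminus h_e(\widetilde K)\bigr)\leq R+O(\sqrt m+\log R)\,.
\]
An NFA of this size can be built in time polynomial in $R$ and $|\Sigma|$.
\end{theorem}

A single path of $R$ states can only verify that a stored $1$ is still a $1$ when it is read back. It cannot notice a $0$ turning into a $1$. We therefore first make the computation detect such errors itself.

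\begin{proof}
\emph{Drum machines.}
A drum machine has a work tape of fixed length $\ell$ and a circular \emph{drum} of $D$ bits, initially zero. At step $u=1,2,\dots$ it reads a bit $\rho_u$ from the drum and overwrites it with a bit $\omega_u$, and the drum turns by one cell. Letting $\omega_u=0$ for $u\leq0$, we thus have
\begin{equation}\label{eq-drum}
\rho_u=\omega_{u-D}\,.
\end{equation}
In the same step the machine replaces its whole work tape with a new one. The step also has a \emph{label} from a fixed finite set. The label tells whether the step emits nothing, $0$, $1$ or some $c_j$, whether it sends no \emph{signal} or a signal $0$ or $1$, and whether it accepts and halts.

The legal steps are given by finite automata. For each label and each pair $(\rho,\omega)$, the allowed pairs of old and new tapes, read cell by cell in parallel, form a regular language that does not depend on $\ell$ or $D$. One such step can perform a step of a Turing machine on some tracks, while it increments, decrements and compares binary counters on other tracks.

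We simulate $G$ by a drum machine that keeps the memory on the drum. Its initial work tape holds the numerical constants it needs. It works as follows.
\begin{itemize}\itemsep2pt
\item A \emph{position counter} holds the number of steps modulo $D$. To access a memory cell, the machine waits until this counter equals the address. When it is not accessing the memory, it writes back the bit it reads.
\item The input is arranged in a square table of side $\lceil\sqrt m\,\rceil$. When $G$ reads the entry $(p,q)$, the machine guesses its value $v$ and sends the signals $v\,0^p\,1\,0^q\,1$, one per step. We call this sequence an \emph{assertion}, and say that it is true if the entry is indeed $v$.
\item A \emph{clock} delays the emissions so that they occur exactly at steps $T_0,2T_0,\dots$ Once $G$ has determined its last letter, the machine writes only zeros on the drum. We take $T_0\in R^{O(1)}$ so large that the clock never runs out in a faithful simulation, and we require this last phase to take at least $D$ steps.
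\item A \emph{balance} holds the sum of $\omega_u-\rho_u$ over all steps so far. The machine accepts only if the balance is $0$ at the end.
\end{itemize}
The machine blocks if the clock runs out, if the work tape is exhausted, or if the balance leaves $\{0,\dots,D\}$. When~\eqref{eq-drum} holds, the balance is the number of ones on the drum, so the tests on the balance never fail.

Some $\ell\in O(\log R)$ leaves enough room for all this. We let $D$ be the least integer with $D\geq R$ and $D\equiv1\pmod\ell$, so that $D<R+\ell$. The accepting runs that satisfy~\eqref{eq-drum} and make only true assertions, which we call \emph{correct}, emit exactly the words of $K$.

\begin{claim}
If an accepting sequence of legal steps from the initial work tape satisfies $\rho_u\geq\omega_{u-D}$ for all $u$, then it satisfies~\eqref{eq-drum}.
\end{claim}
Let $U$ be the number of steps. The counters live on the work tape, so they are reliable whatever is read from the drum. Hence the last $D$ steps write $0$ and the final balance is $0$. This gives
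\[
\sum_{u=1}^U(\rho_u-\omega_{u-D})=\sum_{u=1}^U\rho_u-\sum_{u=1}^U\omega_u=0\,.
\]
No term on the left is negative, so all of them vanish, as claimed.

\medskip\noindent\emph{Writing runs as words.}
A step will be written as a \emph{block} of $\ell$ ticks, one for each cell of the work tape. A tick consists of an old tape symbol, a new tape symbol, two bits $\bin$ and $\bout$, and either a label or the indication \emph{inner}. It is marked if its label emits $1$. This defines $\Delta$, and we let $T=\ell\,T_0$.

We number the ticks of a word $1,2,\dots$, skipping the letters $c_j$, and write $\bin_\tau$ and $\bout_\tau$ for the two bits of tick $\tau$. Let $\widetilde K$ be the set of words over $\Delta\cup\{c_3,\dots,c_k\}$ that satisfy the following conditions.
\begin{itemize}\itemsep2pt
\item[(C1)] The word is a nonempty sequence of blocks. A block consists of inner ticks followed by one labelled tick, and then by one letter $c_j$ exactly when the label announces such a letter. Inner ticks have $\bin=\bout$. Each block describes a legal step, in which $\rho$ and $\omega$ are the bits $\bin$ and $\bout$ of its last tick. The last block is accepting.
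\item[(C2)] The first block has $\ell$ ticks and its old tape is the initial work tape. Whenever tick $\tau+\ell$ exists, its old symbol is the new symbol of tick $\tau$, and it is inner if and only if tick $\tau$ is.
\item[(C3)] For each letter $c_j$, the new tape of its block holds $j$ on the dedicated track.
\item[(C4)] All assertions are true.
\item[(C5)] Whenever tick $\tau+D$ exists, $\bout_\tau\leq\bin_{\tau+D}$.
\end{itemize}

Consider a word of $\widetilde K$. By (C1) and (C2) it describes an accepting sequence of legal steps, with $\rho_u=\bin_{u\ell}$ and $\omega_u=\bout_{u\ell}$. Let $u>D$ and $\tau=(u-D)\ell$. Since $D\equiv1\pmod\ell$, the ticks $\tau+iD$ with $0<i<\ell$ are inner. So (C5) gives
\begin{equation}\label{eq-chain}
\omega_{u-D}=\bout_\tau\leq\bin_{\tau+D}=\bout_{\tau+D}\leq\dots\leq\bin_{\tau+\ell D}=\rho_u\,.
\end{equation}
For $u\leq D$ the inequality $\omega_{u-D}\leq\rho_u$ is trivial. By the claim and (C4), the word describes a correct run. By (C3) and the use of the clock, it is a $T$-expansion of the word emitted by this run.

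Conversely, take a correct run. Let $\bout_\tau=0$ for $\tau\leq0$, and define successively $\bin_\tau=\bout_{\tau-D}$, with $\bout_\tau=\bin_\tau$ on inner ticks and $\bout_{u\ell}=\omega_u$. Then~\eqref{eq-chain} becomes a chain of equalities, showing that $\bin_{u\ell}=\omega_{u-D}=\rho_u$ for all $u$. So the run is described by a word of $\widetilde K$. This proves the first part.

\medskip\noindent\emph{The automaton.}
We take the disjoint union of NFAs that each look for one kind of violation, and first describe them on words over $\Delta\cup\{c_3,\dots,c_k\}$. The NFAs for (C3) and (C4) only need to be correct on words that satisfy (C1) and (C2).

Condition (C1) treats all the letters $c_j$ alike and is checked with $O(1)$ states. For (C2), the first block is checked with $O(\ell)$ states. Other violations of (C2) are found with $O(\ell)$ states, by guessing a tick, remembering it, and counting $\ell$ ticks.

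For (C3), the NFA guesses a tick, remembers its bit on the dedicated track, and counts the number $i<\ell$ of ticks read after it. On reading $c_j$ it moves to an accepting sink if the bit differs from the one that $j$ prescribes at distance $i$ from the end of the tape. This takes $O(\ell)$ states.

For (C4), the NFA only looks at the signals. It skips some assertions, reads $v$, and counts $p$ zeros. On the following $1$ it jumps to any number $q$ such that the entry $(p,q)$ differs from $v$. It then counts down, and moves to an accepting sink if it reads a $1$ after exactly $q$ zeros. The input is stored in the transitions, and $O(\sqrt m)$ states suffice.

These NFAs are adapted to read $h_e$-images by adding to each state a bounded counter for the current run of $b$'s. This multiplies their size by a constant. Another $O(1)$ states accept the words of $\Sigma^*$ that are not $h_e$-images.

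For (C5) no such factor is paid. With $O(1)$ states, the NFA waits until it has read the image of some tick with $\bout=1$. It then follows a path of $D-1$ states, each of which advances on $a$ and loops on all other letters. With $O(1)$ more states it checks that the next tick has $\bin=0$, and moves to an accepting sink. The total is $D+O(\ell+\sqrt m)$ states, and the construction clearly takes polynomial time.
\end{proof}

\begin{remark}
Neither $R$ nor $\sqrt m$ can be removed from the bound. A generator can count up to $2^R$ before it accepts, while an $n$-state NFA that rejects some word rejects one of length less than $2^n$. A generator can also emit its input, while there are only $2^{O(n^2)}$ NFAs with $n$ states and two letters.
\end{remark}

\section{State complexity of interiors}\label{sec-int}

\begin{theorem}[State complexity of interiors]\label{thm-main}
There is a constant $\gamma$ such that the following holds for all $n,k\geq2$ and for both $\mathrm f=\downint$ and $\mathrm f=\upint$.

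\noindent 1. If $L$ is a language over $k$ letters with $\nN(L)\leq n$, then
$\log\nD(\mathrm fL)\leq n^{\gamma}\,2^{(1-1/k)n}$.

\noindent 2. Furthermore, some language $L$ over $k$ letters has $\nN(L)\leq n$ and
$\log\nN(\mathrm fL)\geq n^{-\gamma}\,2^{(1-1/k)n}$.
\end{theorem}

The two parts are proved in Sections~\ref{ssec-upper} and~\ref{ssec-lower}. We then turn to unbounded alphabets and to alternating automata.

\subsection{Upper bounds for interiors}\label{ssec-upper}

Let $A=(\Sigma,Q,\delta,I,F)$ be an automaton with $M$ states and $k\geq2$ letters. For $S\subseteq Q$, let $\Reach(S)$ be the set of states reachable from $S$, including $S$ itself. The usual DFA for $\up L(A)$ starts from $I$ and has transitions $S\cdot c=S\cup\delta(S,c)$. The one for $\down L(A)$ starts from $\Reach(I)$ and has transitions $S\cdot c=\Reach(\delta(S,c))$. Both are complete, and both accept when $S$ meets $F$.

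\begin{lemma}\label{lem-count}
Each of these two DFAs has at most $\bigl(2^k+(k+1)M+1\bigr)^{4k^2M^{1-1/k}}$ reachable states.
\end{lemma}
\begin{proof}
Along a run, the current set only grows in the first DFA and only shrinks in the second. The number $d(S,Su)$ of states in the symmetric difference of $S$ and $Su$ is therefore additive along runs.

For a nonempty $\Gamma\subseteq\Sigma$ and a reachable set $S$, we define a \emph{boundary} $\partial_\Gamma S\subseteq Q$ such that, for all $u\in\Gamma^*$,
\begin{itemize}\itemsep0pt
\item[(P1)] if $u$ uses all the letters of $\Gamma$, then $d(S,Su)\geq|\partial_\Gamma S|$;
\item[(P2)] $Su$ is determined by $S$, $\Gamma$ and $\partial_\Gamma(Su)$.
\end{itemize}
For the upward closure, let $\partial_\Gamma S=\delta(S,\Gamma)\setminus S$. Each of these states is added at the latest when the appropriate letter is read, whence (P1). For (P2), note that $Su$ is the set of states reachable from $S$ by paths that are labelled in $\Gamma^*$ and avoid $\partial_\Gamma(Su)$.

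For the downward closure, let $Z_\Gamma$ be the union of the strongly connected components that contain an internal $c$-transition for every $c\in\Gamma$. The set $S$ is a union of components. Call one of them a \emph{source} of $S$ if it cannot be reached from the rest of $S$, and let $\partial_\Gamma S$ be the union of the sources that are not in $Z_\Gamma$. A source with no internal $c$-transition is gone once $c$ has been read, whence (P1). The states of $S\cap Z_\Gamma$ survive all letters of $\Gamma$, and every state of $Su$ is reachable from a source of $Su$. So $Su=\Reach\bigl(\partial_\Gamma(Su)\cup(S\cap Z_\Gamma)\bigr)$, whence (P2).

We now describe reachable sets by short \emph{programs}, made of two kinds of instructions. A \emph{power} $(c,i)$, with $1\leq i\leq M$, has size $1$ and takes $S$ to $Sc^i$. A \emph{jump} $(\Gamma,q_1,\dots,q_t)$ has size $t+1$ and takes $S$ to the set given by (P2) for the boundary $\{q_1,\dots,q_t\}$. Let $B=M^{1/k}$.

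\begin{claim}
If $|\Gamma|=j\geq1$ and $u\in\Gamma^*$, then some program of size at most $2j^2\,d(S,Su)/B+3jB^{j-1}$ takes $S$ to $Su$.
\end{claim}
For $j=1$ one power is enough, since the sequence $Sc^i$ is constant from $i=M$ on.

Let $j\geq2$. If some prefix $u_0$ of $u$ has $|\partial_\Gamma(Su_0)|\leq B^{j-1}$, take the longest one, jump to $Su_0$, and apply the next letter of $u$ if there is one. This costs at most $B^{j-1}+2$. Let $u'$ be what remains of $u$, with $u'=u$ if there is no such prefix. Every letter of $u'$ is then read from a set whose boundary has more than $B^{j-1}$ states.

Factor $u'$ as $v_1e_1\cdots v_te_t\,v_{t+1}$, where each $e_i$ is a letter, each $v_ie_i$ uses all the letters of $\Gamma$, and no $v_i$ does. Let $d_i$ be the number of states that are added or removed while $v_ie_i$ is read. By (P1), $d_i/B\geq B^{j-2}\geq1$. By induction, $v_ie_i$ has a program of size at most
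\[
2(j-1)^2d_i/B+3(j-1)B^{j-2}+1\;\leq\;(2j^2-j)\,d_i/B\,.
\]
The last factor $v_{t+1}$ costs at most $2j^2d_{t+1}/B+3(j-1)B^{j-1}$, where $d_{t+1}$ is the number of states it changes. Adding up the costs proves the claim.

With $\Gamma=\Sigma$, every reachable set is obtained from the initial one by a program of size at most $(2k^2+3k)M^{1-1/k}\leq4k^2M^{1-1/k}$. A program is a string over $kM+2^k+M$ symbols, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}, part 1]
The subset construction gives a DFA with $M=2^n$ states for $\Sigma^*\setminus L$. By~\eqref{eq-dual}, the interiors of $L$ are recognized by the two DFAs above with accepting and rejecting states exchanged. If $k\leq n$, Lemma~\ref{lem-count} bounds the logarithm of their size by $O(n^3)\,2^{(1-1/k)n}$. If $k>n$, the trivial bound $2^n$ on this logarithm is at most $2\cdot2^{(1-1/k)n}$.
\end{proof}

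\subsection{Lower bounds for interiors}\label{ssec-lower}

We make the interior decide whether two subsets of a $2^s$-element set are disjoint. An element will be specified by $k-1$ coordinates, and a generator will store these coordinates together with a single counter of the size of one coordinate. This is the origin of the ratio $(k-1)/k$.

\begin{proof}[Proof of Theorem~\ref{thm-main}, part 2]
We may assume that $n$ is large: for small $n$ one takes $\{\varepsilon,a\}$ or $\Sigma^+$ and increases $\gamma$. We may also assume that $k\leq n$. Indeed, Theorem~\ref{thm-check} allows unused letters, and replacing a larger $k$ with $n$ changes $(1-1/k)n$ by at most $1$.

Let $s$ be an integer with $n/3\leq s\leq n$, to be fixed at the end. Write $s=r_2+\dots+r_k$ with summands as equal as possible. Let $N_j=2^{r_j}$ and $I_j=[N_j]\times\dots\times[N_2]$, so that $|I_k|=2^s$.

A subset $S\subseteq I_j$ is represented by a word $W_j(S)$. We let $W_2(S)\in\{0,1\}^{N_2}$ be the characteristic word of $S$, and for $j>2$ we let
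\[
W_j(S)=W_{j-1}(S_0)\,c_j\;W_{j-1}(S_1)\,c_j\cdots W_{j-1}(S_{N_j-1})\,c_j\,,
\]
where $S_t=\{i'\mid(t,i')\in S\}$.

An element $i\in I_j$ is represented by a language $P_j(i)$. Let $\Gamma_j=\{0,c_3,\dots,c_j\}$, with $\Gamma_2=\{0\}$. We let $P_2(i)=\{W_2(\{i\})\}$, and for $j>2$ we let
\[
P_j(t,i')=(\Gamma_{j-1}^*c_j)^t\;P_{j-1}(i')\,c_j\;(\Gamma_{j-1}^*c_j)^{N_j-1-t}\,.
\]
For example, if $N_2=N_3=2$ then $W_3(\{(0,1),(1,0)\})=01\,c_3\,10\,c_3$ and $P_3(1,0)=0^*c_3\,10\,c_3$. An immediate induction shows that $W_j(\{i\})\in P_j(i)$. Finally, let
\[
K=\bigcup_{i\in I_k}P_k(i)\,P_k(i)\,.
\]

\begin{claim}
A single generator, independent of $s$ and $k$, generates $K$ from the input $(s,k)$, written in binary, with $R=s+\lceil s/(k-1)\rceil$ bits of memory.
\end{claim}
The generator guesses $i=(i_k,\dots,i_2)$ and stores it in $s$ bits. The remaining bits hold a counter. To emit a word of $P_j(i_j,\dots,i_2)$ with $j>2$, it counts from $0$ to $i_j$, emitting a word of $\Gamma_{j-1}^*c_j$ at each increment. It then handles level $j-1$, which overwrites the counter, and emits $c_j$. Finally it copies $i_j$ into the counter and counts up to $N_j-1$, again emitting a word of $\Gamma_{j-1}^*c_j$ at each increment. At level $2$ it counts through $[N_2]$ and emits $1$ exactly when the counter equals $i_2$. The whole procedure is run twice.

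No stack is needed, since level $j-1$ always returns to level $j$. The current level, the current phase and a few addresses fit in $O(\log R)$ cells, and the delay between emissions is polynomial in $R$. This proves the claim.

\medskip
Let $\Delta$, $T$ and $\widetilde K$ be given by Theorem~\ref{thm-check}, and let $C=|\Delta|$. We choose a weighting $e$, two \emph{test ticks}, and a meaning for ``$y$ \emph{matches} $x$'' according to the interior under consideration:
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}lcc@{}}
\toprule
 & $\mathrm f=\downint$ & $\mathrm f=\upint$\\
\midrule
weights of plain ticks & in $\{1,\dots,C\}$ & in $\{C+1,\dots,2C\}$\\
weights of marked ticks & in $\{C+1,\dots,2C\}$ & in $\{1,\dots,C\}$\\
plain test tick & $b^Ca$ & $b^{C+1}a$\\
marked test tick & $b^{2C}a$ & $ba$\\
$y$ matches $x$ & $y\subword x$ & $x\subword y$\\
\bottomrule
\end{tabular}
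\end{center}
In both cases the following holds.
\begin{itemize}
\item[$(*)$] The $h_e$-image of a plain tick matches both test ticks. The $h_e$-image of a marked tick matches the marked test tick only.
\end{itemize}
Let $H=h_e(\widetilde K)$ and $L=\Sigma^*\setminus H$. By~\eqref{eq-dual}, a word $x$ belongs to $\mathrm fL$ if and only if no word of $H$ matches $x$.

For $x\in\Lambda_k^*$, a \emph{code} of $x$ is the $h_e$-image of a $T$-expansion of $x$. We write $\langle x\rangle$ for the word obtained by expanding $x$ with test ticks instead.

\begin{claim}
For $S,S'\subseteq I_k$, some word of $H$ matches $\langle W_k(S)\,W_k(S')\rangle$ if and only if $S\cap S'\neq\emptyset$.
\end{claim}
Let $i\in S\cap S'$. Then $H$ contains a code of $W_k(\{i\})\,W_k(\{i\})$. This code and the test word have their ticks and their letters $c_j$ in the same places, and the two marked ticks of the code face marked test ticks. By $(*)$ the code matches the test word.

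For the converse, we first show by induction on $j$ that if a code of a word of $P_j(i)\,0$ matches $\langle W_j(S)\,0\rangle$, then $i\in S$. For $j=2$, both words contain $(N_2+1)T$ letters $a$. By Lemma~\ref{lem-cut} they match tick by tick, and $(*)$ gives $i\in S$. For $j>2$ and $i=(t,i')$, both words contain $N_j$ letters $c_j$. By Lemma~\ref{lem-cut} their $c_j$-pieces number $t$ match. These pieces are a code of a word of $P_{j-1}(i')\,0$ and $\langle W_{j-1}(S_t)\,0\rangle$, where the final $0$ accounts for the $T$ ticks in front of the next $c_j$. So $i'\in S_t$, that is, $i\in S$.

Now suppose that a code of a word of $P_k(i)\,P_k(i)$ matches $\langle W_k(S)\,W_k(S')\rangle$. If $k=2$, both words contain $2N_2T$ letters $a$, so they match tick by tick and $i\in S\cap S'$. If $k>2$ and $i=(t,i')$, both words contain $2N_k$ letters $c_k$. We apply the previous paragraph to their $c_k$-pieces number $t$ and $N_k+t$, and get $i\in S$ and $i\in S'$. This proves the claim.

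\medskip
Hence $\langle W_k(S)\rangle\langle W_k(S')\rangle\in\mathrm fL$ if and only if $S$ and $S'$ are disjoint. The pairs
\[
\bigl(\langle W_k(S)\rangle,\ \langle W_k(I_k\setminus S)\rangle\bigr)\,,\qquad S\subseteq I_k\,,
\]
satisfy the hypotheses of Lemma~\ref{lem-fool}, so $\log\nN(\mathrm fL)\geq2^s$.

On the other hand, Theorem~\ref{thm-check} gives $\nN(L)\leq sk/(k-1)+\gamma_0\log n$. The constant $\gamma_0$ is absolute, since the generator does not depend on $k$. We conclude by taking $s=\lfloor(1-1/k)(n-\gamma_0\log n)\rfloor$.
\end{proof}

\subsection{Unbounded alphabets}

With $k=n$, Theorem~\ref{thm-main} gives a lower bound of $2^{2^{n-O(\log n)}}$ for both interiors. For the downward interior, more letters yield the exact value. The first part below is the argument of~\cite[Section~5.1]{kns}, with one more state discarded.

\begin{proposition}[Downward interior, unbounded alphabet]\label{prop-psi}
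Let $n\geq1$.

\noindent 1. If $\nN(L)\leq n$ then $\nD(\downint L)\leq\psi(n)-2$.

\noindent 2. Furthermore, some $L$ over $2^{n+1}-2$ letters has $\nN(L)\leq n$ and $\nN(\downint L)=\psi(n)-2$.
\end{proposition}
\begin{proof}
1. Let $(\Sigma,Q,\delta,I,F)$ recognize $L$. Let $\mathcal U(x)$ be the family of all $X\subseteq Q$ that include $\delta(I,y)$ for some $y\subword x$. Then $\mathcal U(xc)$ is determined by $\mathcal U(x)$ and $c$, and $x\in\downint L$ if and only if all members of $\mathcal U(x)$ meet $F$. This defines a DFA whose states are families closed under supersets. The empty family is never reached. The family that contains $\emptyset$ is a rejecting sink and can be removed.

2. Let $|Q|=n$, with all states initial and accepting. For each nonempty $X\subseteq Q$ we use two letters $\alpha_X$ and $\beta_X$. We let $\delta(q,\alpha_X)=X$ for all $q$. We let $\delta(q,\beta_X)=Q$ if $q\in X$, and $\delta(q,\beta_X)=\emptyset$ otherwise. A word is rejected exactly when it has a factor $\alpha_X\beta_Y$ with $X\cap Y=\emptyset$.

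Let $\mathcal U$ be one of the $\psi(n)-2$ nonempty families that are closed under supersets and do not contain $\emptyset$. Let $x_{\mathcal U}$ list the letters $\alpha_X$ with $X\in\mathcal U$, and let $y_{\mathcal U}$ list the letters $\beta_Y$ such that $Y$ meets every member of $\mathcal U$. Then $x_{\mathcal U}y_{\mathcal U}\in\downint L$. If $X\in\mathcal U\setminus\mathcal V$, then $Y=Q\setminus X$ meets every member of $\mathcal V$. So $\alpha_X\beta_Y\subword x_{\mathcal U}y_{\mathcal V}$, and this word is not in $\downint L$. Lemma~\ref{lem-fool} concludes the proof.
\end{proof}

\subsection{On alternating automata for closures}

We use three standard facts~\cite{cks,leiss}. An AFA can be complemented without adding states. An $n$-state AFA has an equivalent NFA with at most $2^n+1$ states, and the mirror image of its language has a DFA with at most $2^n$ states. Conversely, if the mirror image of $K$ has an $M$-state DFA, then $\nA(K)\in O(1+\log M)$.

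\begin{proposition}[Closures on AFAs]
Over $k\geq2$ letters, the largest values of $\nA(\up K)$ and of $\nA(\down K)$ for $\nA(K)\leq n$ are both $2^{(1-1/k)n\pm O(\log n)}$, uniformly in $k$.
\end{proposition}
\begin{proof}
Closures commute with mirror images. We apply Lemma~\ref{lem-count}, or the trivial bound if $k>n$, to the $2^n$-state DFA for the mirror image of $K$. The third fact then gives the upper bound.

For the lower bound we argue as in~\cite[Section~5.3]{kns}. Let $K=\Sigma^*\setminus L$, where $L$ is the witness of Theorem~\ref{thm-main} with $n-1$ states. Then $\nA(K)\leq n$. By~\eqref{eq-dual}, a $t$-state AFA for a closure of $K$ yields an NFA with at most $2^t+1$ states for the corresponding interior of $L$. Hence $t\geq2^{(1-1/k)n-O(\log n)}$.
\end{proof}

\section{On unambiguous automata}\label{sec-ufa}

An NFA is unambiguous if no word has two accepting runs. One cannot compute interiors of UFAs cheaply through~\eqref{eq-dual}, because their complements may need NFAs of superpolynomial size~\cite{raskin}. Counting runs, as in the equivalence test of Stearns and Hunt~\cite{sh}, avoids the complementation.

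\begin{proposition}[Interiors of UFAs]
If $L$ is recognized by an $n$-state UFA over $k\geq2$ letters, then $\nD(\downint L)$ and $\nD(\upint L)$ are at most $\min\bigl(2k^n-1,\,2^{n(n+1)}\bigr)$.
\end{proposition}
\begin{proof}
We may assume that an accepting state is reachable from every state. For a word $y$, let $v(y)\in\mathbb Q^{n+1}$ list the numbers of $y$-labelled runs from the initial states to each state, followed by a last coordinate equal to $1$. By unambiguity, all coordinates are $0$ or $1$. There are matrices $M_c$ with $v(yc)=v(y)M_c$. Moreover, $y\in L$ if and only if the number of accepting runs equals the last coordinate, that is, if $v(y)$ lies in a certain hyperplane $E_L$.

For the downward interior, let $E(x)$ be the span of $\{v(y)\mid y\subword x\}$. Then $E(xc)=E(x)+E(x)M_c$. For the upward interior, let $E(x)$ be the span of $\{v(y)\mid x\subword y\}$. Then $E(xc)$ is the least subspace that includes $E(x)M_c$ and is stable under all the matrices. In both cases $x$ is in the interior if and only if $E(x)\subseteq E_L$, so the subspaces $E(x)$ are the states of a DFA for the interior.

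Each of them is spanned by at most $n+1$ vectors out of $2^n$, so there are at most $2^{n(n+1)}$ of them. Along a run they form a monotone chain with dimensions between $1$ and $n+1$. The state thus changes at most $n$ times, and every state is reached by a word of length at most $n$. There are fewer than $2k^n$ such words.
\end{proof}

\section{Complexity of decision problems}\label{sec-dec}

\subsection{Deciding universality and closedness}

Given an $n$-state NFA $A$, a search in the subset automaton decides whether $L(A)=\Sigma^*$ in time $2^n n^{O(1)}$ for a fixed $\Sigma$. If the answer is negative, it finds a rejected word of length less than $2^n$. The same time suffices to decide whether $L(A)$ is upward-closed or downward-closed, by searching the product of the subset automaton with an $n$-state NFA for the closure. We show that neither bound can be improved by much, even for two letters.

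\begin{proposition}[Shortest rejected words]
For every $n$ there is a two-letter NFA with at most $n$ states whose shortest rejected word has length at least $2^n/n^{O(1)}$.
\end{proposition}
\begin{proof}
A generator that uses its memory as a counter generates $K=\{0^{2^R}\}$. The NFA given by Theorem~\ref{thm-check} has $R+O(\log R)$ states. It rejects exactly the words of $h_e(\widetilde K)$. This set is not empty and its words have length at least $2^R$.
\end{proof}

The strong exponential time hypothesis (SETH)~\cite{ip} states that for every $\epsilon>0$ there is a $w$ such that satisfiability of $w$-CNF formulae with $R$ variables cannot be decided in time $O(2^{(1-\epsilon)R})$. We use the sparsification lemma~\cite{ipz}: for fixed $w$ and $\eta>0$, such a formula can be rewritten in time $2^{\eta R}R^{O(1)}$ as a disjunction of at most $2^{\eta R}$ formulae in $w$-CNF, on the same variables, with $O(R)$ clauses each.

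\begin{theorem}[Optimality of the subset construction]
Assume SETH and let $\epsilon>0$. No algorithm decides in time $O(2^{(1-\epsilon)n})$ whether the language of a given $n$-state NFA over two letters is universal. The same holds for deciding whether it is upward-closed, and whether it is downward-closed.
\end{theorem}
\begin{proof}
Let $\phi$ be a $w$-CNF formula with $R$ variables and $O(R)$ clauses, written with $m\in O(R\log R)$ bits. On input $\phi$, a generator guesses a valuation in its memory, scans the clauses, and emits $0$ and accepts if all of them are satisfied. Theorem~\ref{thm-check} yields in polynomial time an NFA over $\{a,b\}$ with $R+O(\sqrt{R\log R})$ states. Its language $L$ is universal if and only if $\phi$ is unsatisfiable.

Since $L$ contains $\varepsilon$, it is upward-closed only if it is universal. Since $L$ contains every word that ends with $b$, it is downward-closed only if it is universal. So the three questions coincide for $L$.

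Suppose that one of them can be decided in time $O(2^{(1-\epsilon)n})$, with $\epsilon<1$. Using sparsification with $\eta=\epsilon/3$, we then decide satisfiability of $w$-CNF formulae in time $2^{(1-2\epsilon/3)R+o(R)}$ for every $w$. This contradicts SETH.
\end{proof}

\subsection{Deciding equivalence modulo interior}

Inclusion and equality between the closures of two NFAs are $\mathsf{coNP}$-complete problems~\cite{bls}, see also~\cite[Section~7.2]{kns}. For interiors the complexity is one exponential higher.

\begin{proposition}
Given two NFAs $A$ and $B$, deciding whether $\downint L(A)\subseteq\downint L(B)$, and whether $\downint L(A)=\downint L(B)$, is $\mathsf{coNEXP}$-complete, even over two letters. The same holds for upward interiors.
\end{proposition}
\begin{proof}
For membership, we complement $A$ and $B$ with the subset construction and compare the closures of the results.

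For hardness we reduce from the complement of succinct 3-SAT, a $\mathsf{NEXP}$-complete problem~\cite{py}. An instance is a circuit that maps each index in $[2^r]$ to a clause over $2^r$ variables. A word in $\{0,1\}^{2^{r+1}}$ represents a set of literals, with two consecutive positions for each variable. Then $K_1=(01+10)^{2^r}$ represents the valuations. Let $K_2$ contain, for each clause, the word that represents the negations of its literals. The formula is unsatisfiable if and only if every word of $K_1$ is bitwise above some word of $K_2$.

One generator with polynomial memory generates $K_1$ or $K_2$, depending on a flag that is appended to the circuit in its input. So Theorem~\ref{thm-check} provides the same $\Delta$ and $T$ for both. Divide the weights into four consecutive ranges of size $|\Delta|$. In increasing order, we use them for the plain ticks of $\widetilde K_2$, the plain ticks of $\widetilde K_1$, the marked ticks of $\widetilde K_2$, and the marked ticks of $\widetilde K_1$. Let $H_1$ and $H_2$ be the resulting images. Their complements $L_1$ and $L_2$ have NFAs of polynomial size, and so does $L_1\cap L_2$.

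All words of $H_1\cup H_2$ contain the same number of letters $a$. By Lemma~\ref{lem-cut}, a word of $H_2$ is a subword of a word of $H_1$ if and only if each of its marked ticks faces a marked tick. Hence the formula is unsatisfiable if and only if $H_1\subseteq\up H_2$. By~\eqref{eq-dual} this is equivalent to $\downint L_2\subseteq\downint(L_1\cap L_2)$, and the reverse inclusion always holds. For upward interiors, we use the four ranges in decreasing order and replace $\up$ with $\down$.
\end{proof}

\section{Concluding remarks}

We showed that interiors of NFAs are doubly exponential as soon as the alphabet has two letters, and that the second exponent over $k$ letters is $(1-1/k)n$ up to a logarithmic term. The same exponent governs closures on alternating automata. The construction behind the lower bound does not mention subwords, and it may give sharp two-letter bounds for other problems where the subset construction is the best known method.

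Some gaps remain. Theorem~\ref{thm-main} determines the logarithm of the state complexity only up to a factor polynomial in $n$. In particular, we do not know whether upward interiors over unbounded alphabets reach $\psi(n)^{\Omega(1)}$, as downward interiors do. For UFAs we have only proved upper bounds. Finally, the long path of Theorem~\ref{thm-check} costs one state per bit in an automaton but two letters per bit in a regular expression, so our constructions do not give the exact exponents when languages are given by expressions.

\end{document}
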